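# Counting the bound states of fractional Schrödinger operators by cubes and rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge1$, $s>0$ and every measure $\mu\ge0$ on $\mathbb R^d$, we bound the number of negative eigenvalues of $(-\Delta)^s-\mu$ above and below by the same explicit packing number. For $s\ge d/2$ this strengthens both main theorems of Breteaux, Faupin and Grasselli. It also gives necessary and sufficient conditions for semiclassical growth and for Weyl's law, including for $-\Delta-V$ in the plane. For $s>d/2$ we find the best constant in the Bargmann-type bound.

## 1. Introduction

Let $\mu\ge0$ be a locally finite Borel measure on $\mathbb R^d$ and let $E\ge0$. Put
$$\mathcal E_E(u)=\int(|\xi|^{2s}+E)|\hat u|^2\,d\xi,\qquad \mathcal E=\mathcal E_0 .$$
Let $N(\mu,E)$ be the supremum of the dimensions of subspaces of $C_c^\infty$ on which $\mathcal E_E(u)<\int|u|^2d\mu$ for $u\ne0$. When the closure of the form defines $(-\Delta)^s-\mu$, this is the total multiplicity of its spectrum below $-E$. We write $N(\mu)=N(\mu,0)$ and identify $0\le V\in L^1_{\rm loc}$ with $V\,dx$. Set
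$$\gamma=2s-d,\qquad p=\frac d{2s},\qquad\text{and for }\gamma\ge0,\qquad n=\lfloor\gamma/2\rfloor,\qquad D=\binom{d+n}{d}.$$
We call $s$ *resonant* if $\gamma\in\{0,2,4,\dots\}$. Constants $c,C$ and those implicit in $\lesssim$ depend only on $d,s$ unless indicated. The $L^2$ norm is $\|\cdot\|$.

### 1.1 Known results

Breteaux, Faupin and Grasselli [BFG] proved
$$N(V)-D\lesssim\begin{cases}\int|x|^\gamma V,& \gamma>0\text{, non-resonant},\\ \int\langle x\rangle^\gamma(1+\ln\langle x\rangle)V,&\gamma>0\text{, resonant},\\ C_\varepsilon\|(\ln\mathbf h)^{1/2}(\ln\ln\mathbf h)^{1/2+\varepsilon}V^{1/2}\|^2,&\gamma=0,\end{cases}\tag{1}$$
where $\mathbf h=e^ed^{-1}(-\Delta+|x|^2)$. These are the best bounds I know that cover all real $s\ge d/2$.

For integer $s$ there are other upper bounds, several of semiclassical order [EK, BS2, So, BLS]. The planar case $s=1$ is studied further in [LS, Sh, GN, KaS]. Sukochev and Zanin [SZ] extended Solomyak's $L\log L$ estimate to $s=d/2$ in all dimensions. These upper bounds have no matching lower bound for general $V$. Laptev and Solomyak [LS, §1.1] record as open the description of the planar potentials for which $N(\lambda V)=O(\lambda)$, or for which Weyl's law holds.

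Two-sided estimates by counting cubes go back to Fefferman–Phong [F] and Kerman–Sawyer [KS], for $s=1$, $d\ge3$. Recent two-sided estimates cover $s=1$, $E>0$ [BFS], the case $d=s=1$ [FNR], and integer $s<d/2$ with $E>0$ [NR]. The last paper leaves both $E=0$ and $s\ge d/2$ for future work.

### 1.2 New results

A *cell* is a set $S$ of one of the following two kinds. Each cell has a *halo* $S^*$, a *size* and a *weight* $w_\mu(S)$.

- **Cubes.** A half-open dyadic cube $Q$ has size equal to its side $\ell(Q)$. Its halo is the closed concentric cube of side $2\ell(Q)$. Its weight is
$$w_\mu(Q)=\frac1{\mu(Q)}\sum_{P\subseteq Q\text{ dyadic}}\ell(P)^\gamma\mu(P)^2,$$
or $0$ if $\mu(Q)=0$.

- **Rings, used only when $s$ is resonant.** For $a\in\mathbb R^d$ and integers $t$ and $L\ge1$,
$$S=\{t\le\log_2|x-a|<t+L\},\qquad S^*=\{t-L\le\log_2|x-a|\le t+2L\}.$$
The size is $2^{t+2L}$ and the weight is $w_\mu(S)=L\int_S|x-a|^\gamma d\mu$.

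Always $w_\mu(Q)\ge\ell(Q)^\gamma\mu(Q)$. If $\gamma>0$, also $w_\mu(Q)\le(1-2^{-\gamma})^{-1}\ell(Q)^\gamma\mu(Q)$.

A cell is *heavy* if $w_\mu(S)>1$, and *light* otherwise. Let $M(\mu,E)$ be the supremum of the number of heavy cells of size at most $E^{-1/(2s)}$ with pairwise disjoint halos. For $M(\mu)=M(\mu,0)$ there is no size restriction.

**Theorem A.** *For all $d\ge1$, $s>0$, $E\ge0$ and all $\mu$,*
$$M(\mu/C,E)\le N(\mu,E)\le C\,M(C\mu,E).$$

The upper bound is therefore optimal, up to the constants, for each individual potential. To my knowledge the theorem is new for $s\ge d/2$, apart from $d=s=1$.

To compare it with (1), let $\Omega_k=\{2^k\le|x|<2^{k+1}\}$ for $k\in\mathbb Z$, and $U_i=\{2^i\le1+|\log_2|x||<2^{i+1}\}$ for $i\ge0$. Put
$$a_k=\begin{cases}\int_{\Omega_k}|x|^\gamma V,&\gamma>0,\\ \inf_{\beta>0}\big(\beta2^{kd}+\int_{\Omega_k}V\ln(1+V/\beta)\big),&\gamma=0,\end{cases}\qquad b_i=2^i\int_{U_i}|x|^\gamma V.$$
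Both are homogeneous of degree one in $V$.

**Theorem B.** *For $s\ge d/2$,*
$$N(V)\le D+C\sum_{a_k>c}a_k^{\,p}+C\sum_{b_i>c}\min(b_i^{1/2},2^i),\tag{2}$$
*where the last sum is present only for resonant $s$. For $s=d/2$ this implies*
$$N(V)\le1+C\|(\ln\mathbf h)^{1/2}V^{1/2}\|^2.\tag{3}$$

The sums in (2) are at most $C\sum a_k$ and $C\sum b_i$, so Theorem B implies all of (1). For $V\le\langle x\rangle^{-2s-\varepsilon}$, it gives the Weyl order $N(\lambda V)=O(\lambda^{d/2s})$, whereas (1) gives $O(\lambda)$. For integer $s$, bounds of type (2) are known from the papers cited above. Inequality (3) removes the factor that [BFG] suspected was an artifact. It could also be derived from [SZ] and the low-frequency estimate of [BFG].

**Theorem C.** *Let $s>d/2$. If $s$ is non-resonant, put*
$$W(x)=B|x|^\gamma,\qquad B=\frac{2|\Gamma(\frac d2-s)|}{4^s\pi^{d/2}\Gamma(s)}\binom{\gamma-1}{n}.$$
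*If $s$ is resonant, take any sufficiently large constant $C_0$ and put*
$$W(x)=|x|^\gamma\big(B|\ln|x||+C_0\big),\qquad B=\frac{2}{4^s\pi^{d/2}\Gamma(s)\,n!}\binom{2n}{n}.$$
*Then $N(V)\le D+\int WV$. The constant $B$ is sharp: for every integer $m\ge0$,*
$$\inf\Big\{\int WV:\ 0\le V\in C_c^\infty,\ N(V)\ge D+m\Big\}=m.$$

For $d=s=1$ this recovers Bargmann's constant $B=1$. The resonant case includes the endpoint $q=1$ of the Egorov–Kondratiev bound in even dimension, which [BFG] note is not covered by (1).

**Theorem D.** *Let $s\ge d/2$.*

(i) *$N(\lambda V)=O(\lambda^p)$ as $\lambda\to\infty$ if and only if $M(\lambda V)=O(\lambda^p)$.*

(ii) *Let $V\in L^1\cap L^p$ and $V_R=V1_{\{|x|\le R,\ V\le R\}}$. Weyl's law*
$$\lim_{\lambda\to\infty}\lambda^{-p}N(\lambda V)=\omega(V):=\frac{|B(0,1)|}{(2\pi)^d}\int V^p$$
*holds if and only if $\lim_{R\to\infty}\limsup_{\lambda\to\infty}\lambda^{-p}M(\lambda(V-V_R))=0$.*

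For $d=2$, $s=1$, this describes both classes considered in [LS].

The cube weight is a dyadic form of the Kerman–Sawyer testing condition. Disjoint annuli were used for lower bounds in [GNY]. The auxiliary one-dimensional problem at resonance appears, with one fixed centre, in [So, BLS]. The main new step is to pierce all heavy halos by $O(M)$ points, and then prove a Hardy inequality with that many centres at the cost of $O(M)$ linear conditions.

## 2. The lower bound in Theorem A

Both $N(\mu,E)$ and $M(\mu,E)$ increase to their values at $0$ as $E\downarrow0$. So it suffices to prove Theorem A for $E>0$. Let $K$ be the largest integer with $2^{2sK}E\le1$, and let $K=\infty$ if $E=0$. A cell is *admissible* if its size is at most $2^K$.

**Lemma 1.** *Suppose finitely many $f_j\in C_c^\infty$, $j\le K$, satisfy $\|f_j\|\le2^{js}c_j$ and $\|(-\Delta)^sf_j\|\le2^{-js}c_j$. Then $\mathcal E_E(\sum f_j)\lesssim\sum c_j^2$.*

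*Proof.* For $i\ge j$ we have $|\langle(-\Delta)^sf_i,f_j\rangle|\le2^{-(i-j)s}c_ic_j$. Summing bounds $\mathcal E(\sum f_j)$. By Cauchy–Schwarz, $\|\sum f_j\|^2\lesssim2^{2sK}\sum c_j^2$. ∎

For each heavy admissible cell $S$ we construct $u\in C_c^\infty$, supported in $S^*$, such that
$$\mathcal E_E(u)<C\int|u|^2d\mu.\tag{4}$$

*Cubes.* Let $\psi_P\ge0$ be translates and dilates of one smooth bump, equal to $1$ on $P$ and supported in $P^*$. Note that $P\subseteq Q$ implies $P^*\subseteq Q^*$. Summing over $P\subseteq Q$ of side $2^j$, put
$$f_j=2^{j\gamma}\sum_P\mu(P)\psi_P,\qquad\sigma_j=2^{j\gamma}\sum_P\mu(P)^2.$$
Bounded overlap gives $\|\nabla^rf_j\|^2\le C_r2^{2j(s-r)}\sigma_j$ for integers $r\ge0$. By interpolation, Lemma 1 applies with $c_j^2=C\sigma_j$.

Choose finitely many $j$ with $\sigma=\sum\sigma_j>\mu(Q)$, and let $u=\sum f_j$. Then $\int_Qu\,d\mu\ge\sigma$, so
$$\int u^2d\mu\ge\sigma^2/\mu(Q)>\sigma\gtrsim\mathcal E_E(u).$$

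*Rings.* Translate so that $a=0$. Fix a smooth $\phi$ equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Put
$$\Phi_{t,L}(x)=\frac1L\sum_{j=t}^{t+L-1}\phi(2^{-j}x).$$
If $H$ is a homogeneous polynomial of degree $r$, scaling shows that $f_j=L^{-1}H\,\phi(2^{-j}\cdot)$ satisfies the hypotheses of Lemma 1 with
$$c_j=C_HL^{-1}2^{j(r-\gamma/2)}.\tag{5}$$
Thus $u=x_i^n(\Phi_{t+L,L}-\Phi_{t-L,L})$ has $\mathcal E_E(u)\lesssim1/L$. It is supported in $S^*$ and equals $x_i^n$ on $S$. For some coordinate $i$ we have $\int_Sx_i^{2n}d\mu\gtrsim w_\mu(S)/L$, which gives (4).

Finally, functions with disjoint supports satisfy $\mathcal E_E(\sum u_i)\le2\sum\mathcal E_E(u_i)$. For integer $s$ this follows from locality. For $s=r+\theta$ with $r$ an integer and $0<\theta<1$, use
$$\mathcal E(u)=c\iint\frac{|\nabla^ru(x)-\nabla^ru(y)|^2}{|x-y|^{d+2\theta}}\,dx\,dy,$$
where at most two of the $u_i$ contribute at each $(x,y)$. So (4) holds, with $2C$, on the span of test functions with disjoint halos. This proves the lower bound.

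## 3. The upper bound in Theorem A

The first lemma is the usual greedy piercing argument for fat sets.

**Lemma 2.** *If a family of halos has at most $M<\infty$ pairwise disjoint members, then some set of at most $CM$ points meets all its members.*

*Proof.* There is $\eta=\eta(d)>0$ such that $S^*\cap B(x,r)$ contains a ball of radius $\eta r$ whenever $x\in S^*$ and $r\le\operatorname{diam}S^*$. This holds for cubes, and for annuli whose radii have ratio at least $8$.

In a finite family, select a halo of smallest diameter $r$. Every halo meeting it contains a ball of radius $\eta r$ in its $r$-neighbourhood. A grid of $C$ points therefore meets all these halos. Delete them and repeat. The selected halos are disjoint, so there are at most $M$ steps.

For an infinite family, consider for each halo the set of $CM$-tuples in the compact space $\mathbb R^d\cup\{\infty\}$ with an entry in that halo. These sets are closed and have the finite intersection property, so they have a common element. ∎

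**Lemma 3.** *Let $\emptyset\ne Z\subset\mathbb Z$, $\kappa\ge1$ and $m_k\ge0$. Suppose $|I|\sum_{k\in I}m_k\le1$ whenever $I$ is a singleton or an integer interval with $\operatorname{dist}(I,Z)\ge\kappa|I|$. If $f=0$ on $Z$, then*
$$\sum m_k|f(k)|^2\le C_\kappa\sum|f(k)-f(k-1)|^2.$$

*Proof.* Assign each integer outside $Z$ to a nearest $z\in Z$. This splits $\mathbb Z\setminus Z$ into finite or infinite runs $z\pm1,z\pm2,\dots$, on which $\operatorname{dist}(z\pm i,Z)=i$. On one run, write $m'_i=m_{z\pm i}$ and $\delta_i=|f(z\pm i)-f(z\pm(i-1))|$. Different runs use different increments.

The hypothesis applies to every interval of length $\max(1,\lfloor2^l/(\kappa+1)\rfloor)$ that meets the block $2^l\le i<2^{l+1}$ of the run. Covering the block by $O(\kappa)$ such intervals shows that its mass is at most $C_\kappa2^{-l}$. Hence $\sum_{i\ge j}i^{1/2}m_i'\le C_\kappa j^{-1/2}$.

By Cauchy–Schwarz, $|f(z\pm i)|^2\le2i^{1/2}\sum_{j\le i}j^{1/2}\delta_j^2$. Multiply by $m_i'$ and interchange the sums. ∎

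We also use the dyadic Carleson embedding theorem for an arbitrary measure (see [NTV]). It states that if $\alpha_P\ge0$ and $\sum_{P\subseteq P_0}\alpha_P\le\mu(P_0)$ for all dyadic $P_0\subseteq Q$, then
$$\sum_{P\subseteq Q}\alpha_P\Big|\frac1{\mu(P)}\int_Pf\,d\mu\Big|^2\le4\int_Q|f|^2d\mu.$$
Take $\alpha_P=\ell(P)^\gamma\mu(P)^2$ and dualize. If all dyadic cubes contained in $Q$ are light, we obtain
$$\int_Q\Big|\sum_{P\subseteq Q}c_P1_P\Big|^2d\mu\le4\sum_{P\subseteq Q}\ell(P)^{-\gamma}|c_P|^2.\tag{6}$$

**Proposition 4.**

(a) *Let $E>0$, and let a finite set $X$ meet the halo of every heavy admissible cell. Then $\int|u|^2d\mu\lesssim\mathcal E_E(u)$ on a subspace of $C_c^\infty$ of codimension at most $C|X|$.*

(b) *Let $E=0$, $\gamma\ge0$ and $\mu(\{0\})=0$. Suppose all cubes with $0\notin Q^*$ are light. If $s$ is resonant, suppose also that all rings with $a=0$ and $0\notin[t-L,t+2L]$ are light. Then the same inequality holds in codimension at most $D$.*

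Part (a) and Lemma 2 give $N(\mu/C,E)\le CM(\mu,E)$, which completes the proof of Theorem A.

*Proof of (a).*

**Step 1: frequency decomposition.** For $u\in C_c^\infty$ define $\hat u_k=1_{\{|\xi|\le2^{-k}\}}\hat u$ and $g_k=u_{k-1}-u_k$. Then $u-u_k=\sum_{j\le k}g_j$, and $u_k\to0$ as $k\to\infty$, both uniformly with all derivatives.

If $\hat f$ is supported in $\{|\xi|\le2^{1-k}\}$, then
$$\sum_{\ell(P)=2^k}\sup_P|f|^2\lesssim2^{-kd}\|f\|^2.\tag{7}$$
To see this, scale to $k=0$ and use $H^d(P)\subset L^\infty(P)$ on each unit cube.

Let $r=\lfloor s\rfloor$. By (7) and Plancherel,
$$\sum_k\sum_{\ell(P)=2^k}2^{k(2|\alpha|-\gamma)}\sup_P|\partial^\alpha g_k|^2\lesssim\mathcal E(u)\qquad(|\alpha|\le r),\tag{8}$$
$$\sum_k\sum_{\ell(P)=2^k}2^{k(2r+2-\gamma)}\sup_P|\nabla^{r+1}u_k|^2\lesssim\mathcal E(u).\tag{9}$$
For (9) we used $\sum_{2^k\le1/|\xi|}2^{2k(r+1-s)}\lesssim|\xi|^{2s-2r-2}$.

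**Step 2: nets and linear conditions.** Choose successively $X_K\subseteq X_{K-1}\subseteq\cdots\subseteq X$, with $X_k$ maximal among subsets of $X$ whose mutual distances are at least $2^k$. Every point of $X$ is at distance less than $2^k$ from $X_k$. For $a\in X$ put
$$k(a)=\max\{k\le K:a\in X_k\},$$
$$Z_a=\{k(a)\}\cup\{k<k(a):\ 2^k\le|y-a|<2^{k+1}\text{ for some }y\in X\}.$$

We claim that $\sum_a|Z_a|\lesssim|X|$. Let $k\in Z_a$ with $k<k(a)$, and let $y$ be as in the definition. Choose $b\in X_k$ with $|b-y|<2^k$. Then $0<|a-b|<2^{k+2}$, so some $z\in\{a,b\}$ has $k(z)\in\{k,k+1\}$. Charge the pair $(a,k)$ to $z$. A given $z$ is charged for at most two values of $k$, and then only by the boundedly many $a\in X_k\cap B(z,2^{k+2})$. This proves the claim.

We may therefore impose the following $O(|X|)$ linear conditions:
$$\partial^\alpha u(a)=0,\qquad\partial^\alpha u_k(a)=0\qquad(a\in X,\ k\in Z_a,\ |\alpha|\le r).\tag{10}$$
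In particular $\int_X|u|^2d\mu=0$.

**Step 3: Whitney cubes.** Let $\mathcal W$ consist of the maximal dyadic cubes with $\ell(Q)\le2^K$ and $Q^*\cap X=\emptyset$. They partition $\mathbb R^d\setminus X$. They and all their dyadic subcubes are light. In particular $\mu(Q)\le\ell(Q)^{-\gamma}$.

For $\ell(P)=2^j$ put $c_P=\sup_P|g_j|$. On a cube $Q\in\mathcal W$ of side $2^k$ we have $|u-u_k|\le\sum_{P\subseteq Q}c_P1_P$. By (6) and (8),
$$\sum_k\sum_{Q\in\mathcal W,\ \ell(Q)=2^k}\int_Q|u-u_k|^2d\mu\lesssim\mathcal E(u).$$
It remains to sum $\int_Q|u_k|^2d\mu$. By (7), the cubes of side $2^K$ contribute at most $C2^{-2sK}\|u\|^2\lesssim E\|u\|^2$.

If $Q\in\mathcal W$ has side $2^k<2^K$, the halo of its parent meets $X$. So there is $a\in X_k$ with
$$Q\subset\{2^{k-1}\le|x-a|<2^{k+q}\},\tag{11}$$
where $q=q(d)\ge1$ is an integer. Assign $Q$ to one such $a$. Let $G_{a,k}$ be the union of the cubes of side $2^k$ assigned to $a$. These sets are disjoint, and each consists of boundedly many cubes. Hence
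$$m_{a,k}:=2^{k\gamma}\mu(G_{a,k})\lesssim1.$$

Taylor's formula at $a$ gives
$$\int_{G_{a,k}}|u_k|^2d\mu\lesssim m_{a,k}\sum_{|\alpha|\le r}2^{k(2|\alpha|-\gamma)}|\partial^\alpha u_k(a)|^2+2^{k(2r+2-\gamma)}\sup_{B(a,2^{k+q})}|\nabla^{r+1}u_k|^2.$$
Since $X_k$ is $2^k$-separated, (9) bounds the sum of the last terms by $C\mathcal E(u)$. By separation and (8), it now suffices to show that, for each $a\in X$ and $|\alpha|\le r$,
$$\sum_{k\le k(a)}m_{a,k}\,|2^{k\tau}\partial^\alpha u_k(a)|^2\lesssim\sum_{k\le k(a)}|2^{k\tau}\partial^\alpha g_k(a)|^2,\qquad\tau=|\alpha|-\gamma/2.\tag{12}$$

**Step 4: the case $\tau\ne0$.** By (10),
$$\partial^\alpha u_k(a)=-\sum_{j\le k}\partial^\alpha g_j(a)=\sum_{k<j\le k(a)}\partial^\alpha g_j(a).$$
Use the first expression if $\tau<0$ and the second if $\tau>0$. In either case
$$|2^{k\tau}\partial^\alpha u_k(a)|\le\sum_{j\le k(a)}2^{-|\tau||k-j|}\,|2^{j\tau}\partial^\alpha g_j(a)|.$$
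Young's convolution inequality gives (12).

**Step 5: the case $\tau=0$.** Here $s$ is resonant. Put $f(k)=\partial^\alpha u_k(a)$ for $k\le k(a)$, and extend $f$ and $m_{a,k}$ by zero. Then $f=0$ on $Z_a$. We verify the hypothesis of Lemma 3, up to a constant factor, with $\kappa=2q+2$.

Singletons are covered by $m_{a,k}\lesssim1$. Let $I=[k_1,k_2]\cap\mathbb Z$ satisfy $\operatorname{dist}(I,Z_a)\ge\kappa|I|$. We may assume that $I$ lies below $k(a)$. By (11), the sets $G_{a,k}$, $k\in I$, lie in the ring $S$ with centre $a$, $t=k_1-1$ and $L=|I|+q$.

Every integer in $[t-L,t+2L]$ is within $|I|+2q<\kappa|I|$ of $I$. So this interval misses $Z_a$ and lies below $k(a)\le K$. Hence $S$ is admissible, and $S^*\cap X=\emptyset$ by the definition of $Z_a$. Thus $S$ is light, and
$$|I|\sum_{k\in I}m_{a,k}\lesssim L\int_S|x-a|^\gamma d\mu\le1.$$
Lemma 3 gives (12). This proves (a).

*Proof of (b).* Repeat the argument with $X=X_k=\{0\}$, $K=k(0)=\infty$ and $Z_0=\{0\}$. Replace (10) by the $D$ conditions
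$$\partial^\alpha u(0)=0\quad(2|\alpha|<\gamma),\qquad\partial^\alpha u_0(0)=0\quad(2|\alpha|=\gamma).$$
The origin has measure zero, and there are no cubes of side $2^K$. In Step 4, the formula used for $\tau>0$ holds automatically because $u_k\to0$. Step 5 uses only rings with $a=0$ and $0\notin[t-L,t+2L]$. ∎

## 4. Proof of Theorem B

Let $\mu=V\,dx$, and let $\Sigma$ be the total of the sums in (2), with $c$ sufficiently small. Take a finite family of heavy cells with disjoint halos. At most one halo contains $0$. The remaining cells are of two types.

**Type 1: cubes, and rings with $|a|>2^{t+2L}$.** Here $\operatorname{dist}(0,S)\gtrsim\operatorname{diam}S^*$. So $S$ meets boundedly many $\Omega_k$, and $S^*\subset B(0,C2^k)$ for each of them. We assign each cell to one such $k$, as specified below. The halos of the $\nu_k$ cells assigned to $k$ have total volume at most $C2^{kd}$.

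Suppose $\gamma>0$. Then $1<w_\mu(S)\lesssim|S^*|^{\gamma/d}\mu(S)$, where for rings we use $L\lesssim2^{\gamma L}$. Assign $S$ to a $k$ with $|S^*|^{\gamma/d}\mu(S\cap\Omega_k)\gtrsim1$. Since $p\gamma/d=1-p$, Hölder's inequality gives
$$\nu_k\lesssim\sum_S|S^*|^{1-p}\mu(S\cap\Omega_k)^p\lesssim2^{kp\gamma}\mu(\Omega_k)^p\le a_k^p.$$

Suppose $\gamma=0$. Then $w_\mu(S)=\int_Sf_SV$ for a function $f_S\ge0$ with $\int_Se^{f_S/2}\lesssim|S^*|$. For a ring, take $f_S=L$. For a cube $Q$, let $f_Q(y)$ be the $\mu$-average over $x\in Q$ of
$$J(x,y)=\#\{P\subseteq Q:x,y\in P\}.$$
Since $|\{y:J(x,y)>j\}|=2^{-jd}|Q|$ and $e^{1/2}<2$, Jensen's inequality gives the required bound.

Assign $S$ to a $k$ with $\int_{S\cap\Omega_k}f_SV\gtrsim1$. The elementary inequality
$$xy\le x\ln(1+x)+e^y\qquad(x,y\ge0)\tag{13}$$
shows that, for every $\beta>0$,
$$1\lesssim\int_{S\cap\Omega_k}V\ln(1+V/\beta)+\beta|S^*|.$$
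Summing over $S$ and minimizing in $\beta$ gives $\nu_k\lesssim a_k$.

**Type 2: rings with $|a|<2^{t-L}$.** The halo contains every $x$ with $\log_2|x|\in I_S:=[t-L+1,t+2L-1]$. So the intervals $I_S$ are disjoint, and each has length at least $L$. Discard the ring with $0\in I_S$, if there is one. The others have $t\ge L$ or $t+2L\le0$.

On such a ring, $|x|/|x-a|\in[\frac12,\frac32]$. The function $1+|\log_2|x||$ is at least $L$ there and oscillates by at most $3L$. Hence $S$ meets at most three sets $U_i$, and $I_S\subset[-C2^i,C2^i]$ for each of them.

Assign $S$ to an $i$ with $L\int_{S\cap U_i}|x|^\gamma V\gtrsim1$. The $\nu'_i$ rings assigned to $i$ satisfy $\nu_i'\le\sum L\lesssim2^i$. By Cauchy–Schwarz,
$$\nu'_i\lesssim\sum_S\Big(L\int_{S\cap U_i}|x|^\gamma V\Big)^{1/2}\lesssim b_i^{1/2}.$$

**Proof of (2).** The integers $\nu_k$ and $\nu_i'$ vanish when $a_k\le c$ and $b_i\le c$, respectively. Therefore $M(V)\le2+C\Sigma$.

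If $\Sigma>0$, then $\Sigma\gtrsim1$, and Theorem A gives $N(V/C)\lesssim\Sigma$. If $\Sigma=0$, the same counts applied to a single cell verify the hypotheses of Proposition 4(b), so $N(V/C)\le D$. Replacing $V$ by $CV$ and adjusting the constants proves (2).

**Proof of (3).** By (2), it suffices to bound $\sum a_k+\sum b_i$ by $C\|(\ln\mathbf h)^{1/2}v\|^2$, where $v=V^{1/2}$. By homogeneity assume $\|v\|=1$. Take $\beta=2^{-kd-|k|}$ in $a_k$, and use (13) with $y=\frac12|\ln|x||$ on the unit ball. This gives
$$\sum a_k+\sum b_i\lesssim1+\int V\ln(1+V)+\int V|\ln|x||\lesssim1+\int V\ln(1+V)+\int V\ln\langle x\rangle.$$

For the entropy term we use Rumin's argument [R]. The part of $v$ with frequencies $|\xi|\le\tau$ is bounded pointwise by $C\tau^{d/2}$. Hence
$$\int\ln_+|\xi|\,|\hat v|^2\ge\int\!\!\int_1^\infty(v-C\tau^{d/2})_+^2\frac{d\tau}\tau\,dx\ge\frac1{2d}\int v^2\ln_+\frac v{2C}.$$
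Finally, $\mathbf h\ge e^e$, $\mathbf h\gtrsim1-\Delta$ and $\mathbf h\gtrsim\langle x\rangle^2$. Operator monotonicity of the logarithm gives (3). ∎

**Remark.** Rings cannot be omitted from Theorem A. For resonant $s$, take $V=|x|^{-2s}(\ln|x|)^{-1}1_{\{|x|>2\}}$. Since $a_k\to0$, the Type 1 count shows that cubes alone give a finite packing number for every $\lambda V$. But the rings with $a=0$, $L=5^j$, $t=2L$ have disjoint halos and weights comparable to $L$. So $N(\lambda V)=\infty$ for all $\lambda>0$.

## 5. Proof of Theorem C

For $\gamma\ge0$, with $u_0$ as in Section 3, define
$$\Pi u(x)=\sum_{2|\alpha|<\gamma}\partial^\alpha u(0)\frac{x^\alpha}{\alpha!}+\sum_{2|\alpha|=\gamma}\partial^\alpha u_0(0)\frac{x^\alpha}{\alpha!}.$$
This lies in the $D$-dimensional space $\mathcal P_n$ of polynomials of degree at most $n$. Fourier inversion gives $(u-\Pi u)(x)=\int h_x(\xi)|\xi|^s\hat u(\xi)\,d\xi$, where
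$$h_x(\xi)=\frac{|\xi|^{-s}}{(2\pi)^{d/2}}\Big(e^{ix\cdot\xi}-\sum_{2j<\gamma}\frac{(ix\cdot\xi)^j}{j!}-1_{\{|\xi|\le1\}}\sum_{2j=\gamma}\frac{(ix\cdot\xi)^j}{j!}\Big).$$

Now let $\gamma>0$, so that $\rho(x)=\|h_x\|^2$ is finite. Intersect a finite-dimensional negative subspace with $\ker\Pi$, and take an $\mathcal E$-orthonormal basis $(e_j)$ of the intersection. Each $e_j$ satisfies $\int V|e_j|^2>1$, while Bessel's inequality gives $\sum|e_j(x)|^2\le\rho(x)$. Hence
$$N(V)\le D+\int\rho V.$$

**Computation of $\rho$, non-resonant case.** Let $R(t)=e^{it}-\sum_{j\le n}(it)^j/j!$. Scaling, and integrating over the directions perpendicular to $x$, gives
$$\rho(x)=|x|^\gamma\,\frac{2\pi^{(d-1)/2}\,\Gamma(\frac{\gamma+1}2)}{(2\pi)^d\,\Gamma(s)}\int_0^\infty|R|^2t^{-1-\gamma}dt.$$
Since $R'=iR+i(it)^n/n!$, we have $(|R|^2)'=2t^n\varphi/n!$ with $\varphi=\operatorname{Re}(i^{-n-1}R)$. Moreover $\varphi^{(n)}=\sin t$.

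Integrate by parts $n+1$ times. The boundary terms vanish because $2n<\gamma<2n+2$, and we get
$$\int_0^\infty|R|^2t^{-1-\gamma}dt=\frac{2\,\Gamma(\gamma-2n)}{\gamma\,n!\,\Gamma(\gamma-n)}\int_0^\infty t^{2n-\gamma}\sin t\,dt=\frac{\pi}{\gamma\,n!\,\Gamma(\gamma-n)\,|\sin(\pi\gamma/2)|}.$$
The reflection and duplication formulas give $\rho=B|x|^\gamma$.

**Resonant case.** Let $e$ be the first coordinate vector. By scaling and rotation,
$$|x|^{-\gamma}\rho(x)=\Big\|h_e\pm\frac{(i\xi_1)^n|\xi|^{-s}}{(2\pi)^{d/2}n!}1_{\{|\xi|\text{ between }1\text{ and }|x|\}}\Big\|^2.$$
The cross term is bounded uniformly in $x$, since $|h_e|\lesssim|\xi|^{-s}\min(|\xi|^{n+1},|\xi|^{n-1})$. The squared norm of the second term is
$$\frac{|\ln|x||}{(2\pi)^d(n!)^2}\int_{S^{d-1}}\theta_1^{2n}\,d\theta=B|\ln|x||.$$
Thus $\rho=|x|^\gamma(B|\ln|x||+O(1))\le W$. This proves the inequality in both cases.

**Sharpness.** Fix $0<\varepsilon<\frac12$ and put $\Lambda=(1+2\varepsilon)/(1-\varepsilon)^2$. Choose a nonzero $0\le V_0\in C_c^\infty$ with $\int WV_0\le\varepsilon$. Then $\int|u-\Pi u|^2V_0\le\varepsilon\mathcal E(u)$ for all $u$.

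As $|x|\to\infty$ we have $W/\rho\to1$ and $|x|^{2n}/\rho\to0$. Also $h_x/\|h_x\|\to0$ weakly, because $h_x(\xi)=O(|x|^n)$ locally uniformly in $\xi\ne0$. Choose $x_1,\dots,x_m$ successively far out, so that the corresponding unit vectors are nearly orthonormal, and put $\nu=\sum\rho(x_j)^{-1}\delta_{x_j}$. We can arrange that
$$\int W\,d\nu\le(1+\varepsilon)m,\qquad\int|H|^2d\nu\le\frac\varepsilon{4\Lambda}\int|H|^2V_0\quad(H\in\mathcal P_n).$$
The functions $|\xi|^s\hat u$ are dense in $L^2$. Approximating the span of the $\overline{h_{x_j}}$, we obtain an $m$-dimensional space $F\subset C_c^\infty$ on which $\int|u-\Pi u|^2d\nu\ge(1-\varepsilon)\mathcal E(u)$.

Let $\mu=V_0+\Lambda\nu$. Apply $|y+z|^2\ge(1-\varepsilon)|y|^2-\varepsilon^{-1}|z|^2$ against $\nu$, and $|y+z|^2\ge\frac12|z|^2-|y|^2$ against $V_0$. For $u\in F$ and $H\in\mathcal P_n$ this gives
$$\int|u-\Pi u+H|^2d\mu\ge(1+\varepsilon)\mathcal E(u)+\tfrac14\int|H|^2V_0.$$
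So $(u,H)\mapsto\int|u+H|^2d\mu-\mathcal E(u)$ is positive definite on $F\times\mathcal P_n$.

For large $L$, $H\Phi_{L,L}=H$ on $\operatorname{supp}\mu$. By (5), $\mathcal E(H\Phi_{L,L})\to0$ as $L\to\infty$. For large $L$, the functions $u+H\Phi_{L,L}$ therefore form a negative subspace of dimension $D+m$. It remains negative after a small mollification of $\nu$. Since $\int W\,d\mu\le\varepsilon+\Lambda(1+\varepsilon)m$, letting $\varepsilon\to0$ finishes the proof. ∎

## 6. Proof of Theorem D

Part (i) is immediate from Theorem A. By the same theorem, the condition in (ii) is equivalent to $\Theta=0$, where
$$\Theta=\lim_{R\to\infty}\limsup_{\lambda\to\infty}\lambda^{-p}N(\lambda(V-V_R)).$$

**A Birman–Schwinger operator.** The map $f\mapsto\int h_xf\,d\xi$ is continuous from $L^2$ to $L^2_{\rm loc}$; at high frequencies it is defined by Plancherel's theorem. Let $A_V$ be this map followed by multiplication by $V^{1/2}$.

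The space $\mathcal D=\{|\xi|^s\hat u:u\in C_c^\infty,\ \Pi u=0\}$ is dense in $L^2$. Indeed, no nontrivial combination of its $D$ defining functionals is $L^2$-bounded, because $|\xi|^{-s}H(\xi)$ is not square integrable near $0$ for $0\ne H\in\mathcal P_n$.

Suppose $N(\lambda V)<\infty$ for all $\lambda$. Then $A_V$ is bounded on a subspace of finite codimension in $\mathcal D$. By Fatou's lemma it is bounded on the closure of that subspace. This closure has a finite-dimensional complement inside $\mathcal D$, so $A_V$ is bounded on $L^2$. Write $\nu(t,T)$ for the number of singular values of $T$ exceeding $t$. The variational principle shows that $A_V$ is compact and
$$0\le N(\lambda V)-\nu(1/\lambda,A_VA_V^*)\le D.\tag{14}$$

We use one classical result of Birman and Solomyak [BS1]. Let $V$ be bounded with compact support, and let $\zeta$ be smooth, zero near $0$ and one near infinity. Then $A=V^{1/2}\zeta(-i\nabla)(-\Delta)^{-s/2}$ satisfies $\lambda^{-p}\nu(1/\lambda,AA^*)\to\omega(V)$.

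Up to the Fourier transform, $A_V-A$ is a finite-rank operator plus an operator supported at bounded frequencies. Expanding $e^{ix\cdot\xi}$ in its Taylor series shows that the singular values of the latter decay faster than any power. So Weyl's law holds for each $V_R$.

**Sufficiency.** For $0<\delta<1$,
$$N(\lambda V_R)\le N(\lambda V)\le N\Big(\frac{\lambda V_R}{1-\delta}\Big)+N\Big(\frac{\lambda(V-V_R)}\delta\Big).$$
If $\Theta=0$, divide by $\lambda^p$ and let $\lambda\to\infty$, $R\to\infty$, $\delta\to0$, in that order.

**Necessity.** Assume Weyl's law for $V$. Fix $\delta>0$ and $R'>R$. Put $A_1=A_{V_R}$, $A_2=A_{V-V_{R'}}$ and $Y=A_1A_2^*$. The two potentials live on disjoint sets, so the block matrix $(A_iA_j^*)$ is a compression of $A_VA_V^*$. Ky Fan's inequality gives
$$\sum_{i=1}^2\nu\Big(\frac{1+2\delta}\lambda,A_iA_i^*\Big)\le\nu\Big(\frac1\lambda,A_VA_V^*\Big)+2\nu\Big(\frac{2\delta}\lambda,Y\Big).\tag{15}$$
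Fix $\eta>0$, let $\tau=\eta\lambda^{1/(2s)}$ with $\lambda$ large, and split
$$Y=A_11_{\{|\xi|\le\tau\}}A_2^*+A_11_{\{|\xi|>\tau\}}A_2^*.$$

In the first term, replace $e^{ix\cdot\xi}$ in the kernel of $A_1$ by its Taylor polynomial of degree less than $J=\lceil e^2R\tau\rceil$. The resulting operator has rank $O(J^d)$. The error in the kernel is at most $V_R^{1/2}|\xi|^{-s}(R|\xi|)^J/J!\le V_R^{1/2}\tau^{-s}e^{-J}$. So the error in operator norm is $o(1/\lambda)$.

Up to rank $2D$, the second term equals
$$V_R^{1/2}(-\Delta)^{-s}1_{\{|\nabla|>\tau\}}(V-V_{R'})^{1/2}.$$
Its squared Hilbert–Schmidt norm is at most $CR\,\tau^{d-4s}\|V-V_{R'}\|_{L^1}$. Consequently
$$\limsup_{\lambda\to\infty}\lambda^{-p}\nu(2\delta/\lambda,Y)\lesssim(R\eta)^d+\delta^{-2}R\,\eta^{d-4s}\|V-V_{R'}\|_{L^1}.$$

Insert this in (15), use (14), and let $R'\to\infty$ and then $\eta\to0$. We obtain
$$(1+2\delta)^{-p}\big(\omega(V_R)+\Theta\big)\le\omega(V).$$
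Letting $R\to\infty$ and $\delta\to0$ gives $\Theta=0$. ∎
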